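\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{crl}[lemma]{Corollary}
\newtheorem*{clm*}{Claim}
\newtheorem{question}[lemma]{Question}
\newtheorem{dfn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\w}{\omega}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\smm}{\mathfrak{s}_{mm}}

\title{Split filters, ultrafilters and ideal independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An infinite family $\A\subseteq[\w]^\w$ is ideal independent if none of its members is almost covered by finitely many others. Bardyla, Cancino-Manr\'iquez, Fischer and Switzer proved that $\mathfrak u\leq\smm$, where $\smm$ is the least size of a maximal such family.

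We give a simpler proof of this inequality, which splits each of countably many filters just once. We also derive their theorems on the spectrum of $\smm$ and on indestructible families from one short lemma about ultrafilters. The lemma further shows that $\mathfrak d=\mathfrak u=\aleph_1$ implies $\smm=\aleph_1$, which answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction}

A set $X\subseteq\w$ lies in the ideal generated by a family $\A\subseteq[\w]^\w$ if $X\subseteq^*\bigcup\B$ for some finite $\B\subseteq\A$. An infinite family $\A$ is {\em ideal independent} if $A\setminus\bigcup\B$ is infinite whenever $A\in\A$ and $\B\subseteq\A\setminus\{A\}$ is finite. The least size of a maximal ideal independent family is denoted $\smm$.

This invariant was introduced, for Boolean algebras in general, by Monk \cite{monk}. Cancino, Guzm\'an and Miller \cite{CGM} proved that $\max\{\mathfrak d,\mathfrak r\}\leq\smm$ and asked about the ultrafilter number $\mathfrak u$. The answer is the following theorem of Bardyla, Cancino-Manr\'iquez, Fischer and Switzer \cite[Theorem 3.7]{BCFS}, which first appeared in the preprint \cite{CFS}. Our main purpose is to simplify its proof (see Theorem \ref{main}).

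\begin{thm*}
$\mathfrak u\leq\smm$.
\end{thm*}

The only earlier proof known to us is that of \cite{BCFS,CFS}. It assumes $|\A|<\mathfrak u$, extracts a countable subfamily almost covering $\w$, and disjointifies it. It then cuts the filter attached to the $n$-th piece into $2^n$ positive sets, glues these along the branches of the binary tree, and counts pairs consisting of a member and a finite subfamily of $\A$.

We keep the filters, the disjointification and the idea of gluing continuum many sets, all of which come from that proof. The simplification is that each filter needs to be split only once, since the same piece can be reused in all the glued sets. The covering subfamily, the tree of positive sets and the counting of finite subfamilies then disappear. What remains is an injection from an almost disjoint family into $\A$, obtained with no assumption on $|\A|$ (see Theorem \ref{dichotomy}). Its injectivity is proved much as in the folklore argument that a completely separable MAD family has size $\mathfrak c$. The whole proof is contained in Sections 2 and 3.

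Two existence theorems of \cite{BCFS} also admit short proofs. In Lemma \ref{recipe} we write down a maximal ideal independent family directly from a suitable sequence of ultrafilters. This gives the following form of \cite[Theorem 4.4]{BCFS}, without the assumption of $\GCH$ made there (see Theorem \ref{spectrum}).

\begin{thm*}
For every cardinal $\kappa$ there is a ccc extension in which each uncountable cardinal $\lambda\leq\kappa$ is the size of a maximal ideal independent family.
\end{thm*}

The same lemma yields the next theorem (see Corollaries \ref{ch} and \ref{roitman}). Its first part was obtained in \cite[Theorems 5.2 and 5.3]{BCFS}. Its second part answers \cite[Question 7.5]{BCFS} and appears to be new.

\begin{thm*}\hfill
\begin{enumerate}
\item Under $\CH$, some maximal ideal independent family is indestructible by all proper, $\w^\w$-bounding, $p$-point preserving posets.
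\item $\smm=\aleph_1$ if and only if $\mathfrak d=\mathfrak u=\aleph_1$.
\end{enumerate}
\end{thm*}

The last section records a question left open by these results.

\section{Preliminaries}

Our notation is that of \cite{blass}. All filters are proper filters on $\w$ containing the cofinite sets, so all ultrafilters are non-principal. A {\em base} of a filter $\F$ is a subfamily of $\F$ such that every member of $\F$ almost contains one of its elements. The cardinal $\mathfrak u$ is the least size of a base of an ultrafilter, and $\aleph_1\leq\mathfrak u\leq\mathfrak c$. A set $S$ {\em splits} $\F$ if neither $S$ nor $\w\setminus S$ belongs to $\F$. Thus a filter is an ultrafilter exactly when no set splits it.

We use the classical fact that there is an {\em almost disjoint} family of size $\mathfrak c$, that is, a family of $\mathfrak c$ infinite subsets of $\w$ with pairwise finite intersections. The following notion is taken from \cite[Definition 3.1]{BCFS}.

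\begin{dfn}
Let $\A$ be ideal independent and $A\in\A$. The {\em complemented filter} $\F_A$ consists of the sets which almost contain $A\setminus\bigcup\B$ for some finite $\B\subseteq\A\setminus\{A\}$.
\end{dfn}

The sets $A\setminus\bigcup\B$ are infinite and closed under finite intersections. Hence $\F_A$ is a filter, and it has a base of size at most $|\A|$. The next lemma only unwinds the definitions; its second part is also noted in \cite{BCFS}.

\begin{lemma}\label{basic}
Let $\A$ be ideal independent.
\begin{enumerate}
\item If $\B\subseteq\A$ is finite and $X\subseteq^*\bigcup\B$, then $\w\setminus X\in\F_A$ for all $A\in\A\setminus\B$.
\item $\A$ is maximal if and only if every set outside the ideal generated by $\A$ belongs to some $\F_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $A\setminus\bigcup\B\subseteq^*\w\setminus X$. For (2), a set in the ideal cannot be added to $\A$. If $X$ is outside the ideal, then $\A\cup\{X\}$ fails to be ideal independent exactly when $A\subseteq^*X\cup\bigcup\B$ for some $A\in\A$ and finite $\B\subseteq\A\setminus\{A\}$, that is, when $X$ belongs to some $\F_A$.
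\end{proof}

\section{Split Filters and the Ultrafilter Number}

\begin{thm}\label{dichotomy}
Let $\A$ be a maximal ideal independent family. If $\F_A$ fails to be an ultrafilter for infinitely many $A\in\A$, then $|\A|=\mathfrak c$.
\end{thm}

\begin{proof}
Choose distinct $A_0,A_1,\ldots\in\A$ and sets $S_n$ splitting $\F_{A_n}$. The sets $B_n=A_n\setminus\bigcup_{i<n}A_i$ are pairwise disjoint, and $B_n\in\F_{A_n}$. For $a\subseteq\w$ put
$$X_a=\bigcup_{n\in a}(S_n\cap B_n).$$
If $n\in a$, then $X_a$ agrees with $S_n$ on $B_n\in\F_{A_n}$, so $X_a$ splits $\F_{A_n}$.

Let $\D$ be an almost disjoint family of size $\mathfrak c$. For $a\in\D$ the set $X_a$ splits $\F_A$ for infinitely many $A$, so by Lemma \ref{basic}(1) it is outside the ideal generated by $\A$. By maximality, $X_a\in\F_{\varphi(a)}$ for some $\varphi(a)\in\A$.

It suffices to show that $\varphi\colon\D\to\A$ is injective. Suppose that $a\neq b$ and $\varphi(a)=\varphi(b)=A$. Then $X_a\cap X_b$ belongs to $\F_A$ and is covered by the finitely many sets $A_n$ with $n\in a\cap b$. By Lemma \ref{basic}(1), $A$ is one of these sets. But then $X_a$ both splits $\F_A$ and belongs to it, a contradiction.
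\end{proof}

\begin{thm}\label{main}
$\mathfrak u\leq\smm$.
\end{thm}

\begin{proof}
Let $\A$ be a maximal ideal independent family. If some $\F_A$ is an ultrafilter, then $\mathfrak u\leq|\A|$, because $\F_A$ has a base of size at most $|\A|$. If none is, then $|\A|=\mathfrak c\geq\mathfrak u$ by Theorem \ref{dichotomy}.
\end{proof}

\begin{remark}
The statement of Theorem \ref{dichotomy} is \cite[Proposition 3.8]{BCFS}, which is justified there by reference to the tree argument. That argument needs $2^n$ disjoint positive sets for the $n$-th filter. These exist when $|\A|<\mathfrak u$, but not for every filter that can be split: an intersection of two ultrafilters does not have three disjoint positive sets. The proof above covers this case as well.
\end{remark}

\section{Maximal Ideal Independent Families of Prescribed Size}

By Theorem \ref{dichotomy}, all but finitely many complemented filters of a maximal family of size less than $\mathfrak c$ are ultrafilters. This suggests choosing the ultrafilters first and the family afterwards. The device used below, of enlarging some members of a family in order to refine the filters of others, comes from the proof of \cite[Theorem 3.5]{BCFS}.

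\begin{lemma}\label{recipe}
Let $\kappa$ be an infinite cardinal. For $\xi<\kappa$ let $\U_\xi$ be ultrafilters and $E_\xi$ sets such that $E_\xi\in\U_\eta$ if and only if $\xi=\eta$. Suppose that $\langle H_\xi:\xi<\kappa\rangle$ lists a base of $\bigcap_{\xi<\kappa}\U_\xi$, with each element listed at least twice. Then the sets
$$A_\xi=E_\xi\cup(\w\setminus H_\xi)\qquad(\xi<\kappa)$$
form a maximal ideal independent family of size $\kappa$, and $\F_{A_\xi}=\U_\xi$.
\end{lemma}

\begin{proof}
We have $A_\xi\in\U_\eta$ if and only if $\xi=\eta$. Hence the $A_\xi$ are distinct, and removing finitely many of the others from $A_\xi$ leaves a member of $\U_\xi$. So the family is ideal independent and $\F_{A_\xi}\subseteq\U_\xi$.

A set which belongs to none of the ultrafilters has its complement in their intersection. It is therefore almost contained in $A_\eta$ for at least two values of $\eta$. Given $X\in\U_\xi$, apply this to $A_\xi\setminus X$ to find $\eta\neq\xi$ with $A_\xi\setminus A_\eta\subseteq^*X$. Thus $\F_{A_\xi}=\U_\xi$. Every set is now either in some $\F_{A_\xi}$ or almost contained in some $A_\eta$, so the family is maximal by Lemma \ref{basic}(2).
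\end{proof}

To apply the lemma we adapt the classical iteration for $\mathfrak u<\mathfrak c$ (see \cite[Chapter VIII, Exercises]{kunen}) to many ultrafilters at once. Recall that Mathias forcing $\mathbb M(\HH)$ relative to a filter $\HH$ is $\sigma$-centered. Its generic real is almost contained in every member of $\HH$, and has infinite intersection with every ground model set that meets all members of $\HH$.

\begin{thm}\label{spectrum}
For every cardinal $\kappa$ there is a ccc extension in which each uncountable cardinal $\lambda\leq\kappa$ is the size of a maximal ideal independent family.
\end{thm}

\begin{proof}
After adding Cohen reals we may assume that $\aleph_1\leq\kappa\leq\mathfrak c$. Fix an independent family of distinct sets $E_\eta$ ($\eta<\kappa$) and $T_\lambda$ ($\lambda\leq\kappa$). By independence there are ultrafilters $\U^0_\xi$, for $\xi<\kappa$, such that
$$E_\eta\in\U^0_\xi\iff\eta=\xi\qquad\text{and}\qquad T_\lambda\in\U^0_\xi\iff\xi<\lambda.$$

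We define a finite support iteration of length $\w_1$, with intermediate models $V_\alpha$ and ultrafilters $\U^\alpha_\xi$ of $V_\alpha$. Over $V_\alpha$ force with $\mathbb M(\bigcap_{\xi<\kappa}\U^\alpha_\xi)$, and let $x_\alpha$ be the generic real. It has infinite intersection with every member of every $\U^\alpha_\xi$. So in $V_{\alpha+1}$ we can extend $\U^\alpha_\xi\cup\{x_\alpha\}$ to an ultrafilter $\U^{\alpha+1}_\xi$. At a countable limit $\alpha$, extend $\bigcup_{\beta<\alpha}\U^\beta_\xi$ to an ultrafilter $\U^\alpha_\xi$.

The iteration is ccc, and each real of the final model lies in some $V_\alpha$ with $\alpha<\w_1$. Hence $\U_\xi=\bigcup_{\alpha<\w_1}\U^\alpha_\xi$ is an ultrafilter there, and $\U_\xi\cap V_\alpha=\U^\alpha_\xi$.

Fix an uncountable cardinal $\lambda\leq\kappa$ and let $\HH=\bigcap_{\xi<\lambda}\U_\xi$. Each $x_\alpha\cap T_\lambda$ belongs to $\HH$. Conversely, if $X\in\HH\cap V_\alpha$, then $X\cup(\w\setminus T_\lambda)\in\U^\alpha_\xi$ for all $\xi<\kappa$, and so $x_\alpha\cap T_\lambda\subseteq^*X$. Thus $\HH$ has a base of size at most $\aleph_1\leq\lambda$, and Lemma \ref{recipe} applies to $\langle\U_\xi:\xi<\lambda\rangle$.
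\end{proof}

\section{Indestructible Maximal Ideal Independent Families}

We now apply Lemma \ref{recipe} to an $\w_1$-sequence of copies of an ultrafilter $\U$ which converges to $\U$. The idea of making the complemented filters converge to one ultrafilter is that of the $\U$-encompassing families of \cite[Definition 5.1]{BCFS}. A poset {\em preserves} $\U$ if $\U$ generates an ultrafilter in its generic extensions.

\begin{thm}\label{small}
Assume that $\mathfrak d=\aleph_1$ and that $\U$ is an ultrafilter with a base of size $\aleph_1$. Then there is a maximal ideal independent family of size $\aleph_1$ which stays maximal after forcing with any $\w^\w$-bounding poset that preserves $\w_1$ and $\U$.
\end{thm}

\begin{proof}
Closing a base and a dominating family under finite changes, we obtain $\{P_\alpha:\alpha<\w_1\}\subseteq\U$ such that every member of $\U$ contains some $P_\alpha$, and $D\subseteq\w^\w$ of size $\aleph_1$ such that every function is everywhere bounded by a member of $D$.

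Recursively choose infinite sets $E_\alpha\notin\U$ with $E_\alpha\subseteq^*P_\beta\setminus E_\beta$ for all $\beta<\alpha$. This is possible because countably many members of $\U$ have an infinite pseudo-intersection, and when it is cut into two infinite parts, one of them is outside $\U$. Fix bijections $e_\alpha\colon\w\to E_\alpha$ and let
$$\U_\alpha=\{X\subseteq\w: e_\alpha^{-1}[X]\in\U\}.$$
The $E_\alpha$ are almost disjoint, so $E_\beta\in\U_\alpha$ if and only if $\beta=\alpha$. Moreover, $P_\beta\in\U_\alpha$ whenever $\beta<\alpha$.

For each infinite $\delta<\w_1$ fix an enumeration $\delta=\{\delta_n:n\in\w\}$ and put $Q^\delta_k=\bigcap_{i\leq k}P_{\delta_i}$. For $f\in D$ let
$$H(\delta,f)=\bigcup_{n\in\w}\Big(Q^\delta_{f(n)}\cup e_{\delta_n}\big[Q^\delta_{f(n)}\big]\Big).$$
This set belongs to every $\U_\alpha$. For $\alpha\geq\delta$ this is witnessed by $Q^\delta_{f(0)}$, and for $\alpha=\delta_n$ by $e_{\delta_n}[Q^\delta_{f(n)}]$.

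Let $W$ be the ground model or an extension as in the statement. In $W$, let $\bar\U$ be the ultrafilter generated by $\U$, and let $\bar\U_\alpha=\{X:e_\alpha^{-1}[X]\in\bar\U\}$. Then $\bar\U_\alpha$ is an ultrafilter extending $\U_\alpha$. The sets $P_\alpha$ and the family $D$ retain their defining properties in $W$, with $\bar\U$ in place of $\U$.

\begin{clm*}
In $W$, every $Y\in\bigcap_{\alpha<\w_1}\bar\U_\alpha$ contains some $H(\delta,f)$.
\end{clm*}

\begin{proof}
Some $P_\gamma$ is contained in $Y$ or disjoint from $Y$. Both $P_\gamma$ and $Y$ belong to $\bar\U_{\gamma+1}$, so $P_\gamma\subseteq Y$. For each $\alpha<\w_1$ choose $g(\alpha)<\w_1$ with $e_\alpha[P_{g(\alpha)}]\subseteq Y$. Since $\w_1$ is preserved, there is an infinite $\delta<\w_1$ above $\gamma$ and closed under $g$. For each $n$ choose $h(n)$ so that $\gamma$ and $g(\delta_n)$ occur among $\delta_0,\ldots,\delta_{h(n)}$. Take $f\in D$ everywhere above $h$. Then $Q^\delta_{f(n)}\subseteq P_\gamma\cap P_{g(\delta_n)}$ for all $n$, and so $H(\delta,f)\subseteq Y$.
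\end{proof}

In the ground model, list the sets $H(\delta,f)$ as $\langle H_\alpha:\alpha<\w_1\rangle$, each at least twice, and let $\A=\{E_\alpha\cup(\w\setminus H_\alpha):\alpha<\w_1\}$. This family does not depend on $W$. By the Claim and Lemma \ref{recipe}, applied in $W$, it is maximal ideal independent in $W$.
\end{proof}

\begin{crl}\label{ch}
Under $\CH$, some maximal ideal independent family is indestructible by all proper, $\w^\w$-bounding, $p$-point preserving posets.
\end{crl}

\begin{proof}
Under $\CH$ there is a $p$-point $\U$ \cite{rudin}. It has a base of size $\aleph_1$, and $\mathfrak d=\aleph_1$. Proper posets preserve $\w_1$, so Theorem \ref{small} applies.
\end{proof}

\begin{crl}\label{roitman}
$\smm=\aleph_1$ if and only if $\mathfrak d=\mathfrak u=\aleph_1$.
\end{crl}

\begin{proof}
If $\mathfrak d=\mathfrak u=\aleph_1$, then $\smm=\aleph_1$ by Theorems \ref{small} and \ref{main}. The converse follows from Theorem \ref{main} and the inequality $\mathfrak d\leq\smm$ of \cite{CGM}.
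\end{proof}

\section{Conclusion and an Open Question}

The proof of Theorem \ref{dichotomy} leaves the finitary Boolean operations only to form the sets $X_a$. Some step of this kind is needed: under $\CH$, Selker \cite{selker} constructed an atomless Boolean algebra in which the analogue of Theorem \ref{main} fails.

Question 7.4 of \cite{BCFS} asks for a model of $\max\{\mathfrak d,\mathfrak u\}<\smm$ obtained without large cardinals. By Corollary \ref{roitman}, any such model satisfies $\max\{\mathfrak d,\mathfrak u\}\geq\aleph_2$, and hence $\mathfrak c\geq\aleph_3$. The proof of Theorem \ref{small} relies on the countability of the ordinals below $\w_1$, and we do not know what happens at the next cardinal.

\begin{question}
Does $\max\{\mathfrak d,\mathfrak u\}=\aleph_2$ imply $\smm=\aleph_2$?
\end{question}

\end{document}
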